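# The phase boundary for epidemic spreading in aging networks with links removed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider susceptible-infected-refractory dynamics of Maki–Thompson type on a growing network. Each new node makes $m$ links, with a preference proportional to degree times $(\text{age})^{-\beta}$, and a fraction $1-p$ of the links is then removed. We prove that for $\beta>2$ the spread is local for every $m$ and $p$. For $0\le\beta\le2$, $\beta\ne1$, we show that the boundary between local and global spread is $p\sim\lambda_c(\beta)/m$ as $m\to\infty$, and we determine $\lambda_c$ exactly. Its value is about $0.55$ without aging, and it is a constant, about $1.25$, throughout $1<\beta\le2$. Thus for every sufficiently large $m$ the critical aging parameter is exactly $2$. The boundary ends there with a jump, since global spread at $\beta=2$ survives the removal of almost all links.

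## I. Introduction

Citation networks, collaboration networks and the Web all grow by the arrival of nodes that favor well-connected partners. Barabási and Albert (BA) showed that this preference produces scale-free degree distributions [1]. Real nodes also lose their appeal with time. Dorogovtsev and Mendes described this by a factor $(\text{age})^{-\beta}$ and found, in a continuum approximation, that scale-free behavior ends at $\beta=1$ [2]. Trees grown by age alone become one-dimensional at $\beta=2$ [3].

Chan, Zheng and Hui [4] asked how aging and the removal of links together affect an epidemic. Their simulations, with at most five links per new node, gave a threshold $p_c(\beta)$ for the fraction of links kept. It rises from about $0.2$ at $\beta=0$ to nearly $1$ as $\beta$ approaches a value close to $2$. To our knowledge, no part of this diagram has been proved.

The dynamics in [4] is the Maki–Thompson rumor model [5]. It is well understood on complete graphs [6], and on trees, where it is a branching process [7]. On graphs with many loops it is harder, because an additional informed node can obstruct the spread as well as help it. On small-world networks, Agliari *et al.* [8] proved that a power of the population is reached when shortcuts are plentiful, and at most a logarithmic number when they are scarce. On Cayley graphs of superlinear polynomial growth, de Araújo *et al.* [9] recently obtained outbreaks of positive density. They require stifling to be much slower than transmission, whereas the two rates are equal in [4].

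Here we prove outbreaks of linear size in the model of [4], down to a threshold that is asymptotically exact when the number of links per node is large. The main tool is a pair of exponential inequalities, valid on any diluted graph of large minimum degree, which take the place of monotonicity.

Several ingredients are borrowed. The offspring law on trees is from [7], and the degree profile for $\beta<1$ was predicted in [2]. Operator thresholds are familiar from inhomogeneous random graphs [10]. Blocking at small cutsets follows [9,11], and bridging defects scale by scale is an idea from long-range percolation [12,13].

## II. Model

The nodes $1,\dots,N$ are labeled by arrival time, and the first $m+1$ form a complete graph. Each later node $t$ picks $m$ distinct older nodes in successive draws. In each draw, a node $s$ not yet picked is chosen with probability proportional to

$$k_s(t)\,(t-s)^{-\beta},\tag{1}$$

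where $k_s(t)$ is its degree when $t$ arrives. Call the final network $G$ and its degrees $k_v\ge m$. The word *neighbor* and the symbol $\sim$ always refer to $G$.

At any time the $a$ youngest nodes have total degree at most $2ma$. Summation by parts therefore gives, for nonincreasing $h\ge0$,

$$\sum_{s<t}k_s(t)h(t-s)\le 2m\sum_{1\le a<t}h(a).\tag{2}$$

Each link is kept, or *open*, independently with probability $p$. Let $d_v$ be the number of open links at $v$.

A uniformly chosen source $o$ is infected, and all other nodes are susceptible. At each step a uniformly chosen infected node *calls* along a uniformly chosen open link. If the node called is susceptible, it becomes infected and the call is successful. Otherwise the caller becomes refractory. A source with no open link becomes refractory at once. Infected and refractory nodes are called *informed*. Let $R$ be the final informed set, $N_R=|R|$, and $r=\mathbb E N_R/N$.

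We write $\phi(S)=\sum_{v\in S}\phi(v)$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they do not depend on $m$, $p$ or $N$.

## III. Results and Discussion

On a tree, consider a node with $D$ open links besides the one to its informer. It makes at least $j$ successful calls with probability $\prod_{i=1}^j(1-\frac{i}{D+1})_+$, which increases with $D$. When $D$ is Poisson with mean $\mu$, this probability and the mean number of successes are

$$a_j(\mu)=\mu^j\,\mathbb E\,(j+1+D)^{-j},\qquad f(\mu)=\sum_{j\ge1}a_j(\mu).\tag{3}$$

For $j\ge1$, $a_j(\mu)$ increases to $1$ as $\mu\to\infty$. The function $f$ is continuous and strictly increasing, and $f(\mu)\le\mu$. The birthday-problem asymptotics give $f(\mu)\sim\sqrt{\pi\mu/2}$.

For $1<\beta\le2$, define $\lambda_c(\beta)$ by

$$f(2\lambda_c)=1.\tag{4}$$

For $0\le\beta<1$, put

$$J(x)=\int_x^1\frac{dy}{y(1-y)^\beta},\qquad W(z)=\int_0^1\frac{e^{zJ(x)}}{(1-x)^\beta}\,dx,$$

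and let $z_\beta$ solve $zW(z)=1$. Define $K(x)=e^{z_\beta J(x)}$ and the symmetric kernel

$$\kappa(x,y)=z_\beta K(x/y)\,(y-x)^{-\beta}y^{\beta-1}\qquad(0<x<y\le1).$$

Direct integration gives $\int\kappa(x,y)\,dy=K(x)$ and $\int K=2$. Set

$$\rho(\lambda)=\sup_{g}\frac{\iint\kappa(x,y)g(x)g(y)\,dx\,dy}{\int g^2K/f(\lambda K)\,dx},\qquad \lambda_c(\beta)=\inf\{\lambda:\rho(\lambda)>1\}.\tag{5}$$

For the BA network, $\kappa=1/(2\sqrt{xy})$ has rank one, and (5) becomes

$$\int_0^1f(\lambda_c/u)\,du=1.\tag{6}$$

Summing the series gives $\lambda_c\approx1.25$ in (4) and $\lambda_c\approx0.55$ in (6). For $0<\beta<1$ we have $W(z)>1/(1-z)$, so $z_\beta<1/2$. The Schur test with $x^{-1/2}$ then gives $\rho(\lambda)\le C\lambda$, while $g=1$ gives $\rho(\lambda)\ge f(\lambda)$. Hence $\lambda_c$ is always positive and finite.

**Theorem.** *Fix $\beta\ge0$ with $\beta\ne1$.*

*(a) If $\beta\le2$ and $\lambda>\lambda_c(\beta)$, there are $c>0$ and $m_*$ such that*
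$$\liminf_{N\to\infty}r\ge c\qquad\text{for every } m\ge m_*\text{ and every } p\in[\lambda/m,1].$$

*(b) If $\beta\le2$, $\lambda<\lambda_c(\beta)$ and $p=p(m)\le\lambda/m$, then*
$$\lim_{x\to\infty}\limsup_{m\to\infty}\limsup_{N\to\infty}\mathbb P(N_R>x)=0.$$

*(c) If $\beta>2$, then $\lim_{x\to\infty}\sup_N\mathbb P(N_R>x)=0$ for every $m\ge1$ and every $p\le1$.*

### A. The dynamics on a fixed graph

In this subsection $G$ is any simple graph with degrees at least $m$, the source is fixed, and $pm\ge\lambda$. The *history* records the callers, whether each call succeeded, and the targets of the successful calls. It does not record the targets of failed calls.

**Lemma 1.** *Suppose $v\ne o$ is about to call after $j$ successes. Let $\pi$ be the probability, given the history, that it calls a specified susceptible neighbor $w$.*

*(i) If $j=0$, then $\pi\ge p/(2+2pk_v)$.*

*(ii) Given $q$ and $\eta'>0$, there is $\varepsilon>0$ such that the following holds for large $m$. If $j<q$ and at most $\varepsilon k_v$ neighbors of $v$ are informed, then*
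$$k_v\pi\ge \frac{a_{j+1}(pk_v)}{a_j(pk_v)}-\eta'.$$

*Proof.* The links of successful calls are known to be open. As a function of the other links, the likelihood of the history is proportional to

$$\prod_u d_u^{-n_u}\prod_{u\text{ refractory}}b_u .$$

Here $n_u$ counts the calls made by $u$, and $b_u$ counts its open links to nodes that were informed when it failed. Every $b_u$ includes a known link, either to the informer of $u$ or, for the source, to its first target.

Condition also on all links not at $v$. Opening an unknown link $uv$ multiplies the factor of $u$ by at most $2$, and leaves it unchanged if $u$ is susceptible. The unknown links at $v$ therefore have a product law tilted by $d_v^{-j}$. In the product law, links to susceptible nodes have probability $p$ and the others have probability at most $2p$.

Let $D$ count the open unknown links under the product law, and let $D'$ be the same count without $vw$. Then the conditional probability of calling $w$ is

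$$p\,\frac{\mathbb E(j+2+D')^{-j-1}}{\mathbb E(j+1+D)^{-j}}.\tag{7}$$

Jensen's inequality gives (i).

If (ii) failed, it would fail for (7) along a sequence with $\varepsilon\to0$, $k_v\to\infty$ and $pk_v\to\mu\in[\lambda,\infty]$. If $\mu<\infty$, both $D$ and $D'$ converge to Poisson($\mu$), so $k_v$ times (7) tends to $a_{j+1}(\mu)/a_j(\mu)$. If $\mu=\infty$, Chernoff bounds show that it tends to $1$, as does $a_{j+1}/a_j$. Either case is a contradiction. ∎

Fix $\eta>0$ and $\Delta\ge1$, and write $\bar\phi(v)=k_v^{-1}\sum_{w\sim v}\phi(w)$. Call a function $\phi$ with values in $[0,1]$ *expanding* if

$$\phi(v)>0\quad\Longrightarrow\quad k_v\le\Delta m\ \text{ and }\ f(\lambda k_v/m)\,\bar\phi(v)\ge\phi(v)+\eta.\tag{8}$$

Let $n_\phi$ be the number of nodes of $R\setminus\{o\}$ with $\phi>0$. Let $n_\phi^*$ count those among them that are *saturated*, meaning that more than $\varepsilon k_v$ of their neighbors lie in $R$. Let $v_1$ be the first node called, with $\phi(v_1)=0$ if there is none.

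**Lemma 2.** *There are $\varepsilon,\tau,c,C>0$, depending only on $\lambda,\eta,\Delta$, such that for large $m$ and every expanding $\phi$,*

$$\mathbb E\exp\big(\tau\phi(v_1)+cn_\phi-Cn_\phi^*\big)\le1.\tag{9}$$

*Moreover, $\mathbb P(n_\phi^*>0)\ge c$ if $\phi(o)>0$.*

*Proof.* Choose $q$ with $\sum_{j>q}a_j(\lambda\Delta)\le\eta/2$. Apply Lemma 1 with $\eta'=\eta/(8q^2)$, taking $\varepsilon\le\eta'$. For $v$ in the support of $\phi$, write $a_j=a_j(pk_v)$ and $h_j=\sum_{i=j+1}^qa_i/a_j$. Then

$$h_j=\frac{a_{j+1}}{a_j}(1+h_{j+1})\le q-j,\qquad h_0\bar\phi(v)\ge\phi(v)+\eta/2 .$$

Give an infected node $v\ne o$ in the support the value $\phi(v)$ before its first call, and $h_j\bar\phi(v)$ after $j$ successes, $1\le j<q$. All other values are zero. The total value starts and ends at zero.

We *count* the first $q$ calls of each such node. Uncounted calls cannot lower the total value, and the first call of the source raises it by $\phi(v_1)$. So the counted increments sum to at most $-\phi(v_1)$.

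Suppose $v$ is not saturated and calls after $j<q$ successes. By Lemma 1(ii), its new value plus the value of any node it infects has conditional mean at least $h_j\bar\phi(v)-q(\eta'+\varepsilon)$. The conditional mean increment is thus at least $\frac\eta2\mathbf 1_{j=0}-\frac{\eta}{4q}$. These means sum to at least $\eta/4$ over the counted calls of $v$. For saturated $v$ they sum to at least $-q^2$.

There are at most $qn_\phi$ counted increments, each of size at most $q$. The exponential supermartingale from Hoeffding's lemma gives

$$\mathbb E\exp\Big(\tau\phi(v_1)+\tau\big[\tfrac\eta4(n_\phi-n_\phi^*)-q^2n_\phi^*\big]-\tau^2q^3n_\phi\Big)\le1.$$

Taking $\tau=\eta/(8q^3)$ proves (9).

By (9), $1+\tau\mathbb E\phi(v_1)\le\mathbb Ee^{\tau\phi(v_1)}\le1+e^\tau\mathbb P(n_\phi^*>0)$. Also $\mathbb E\phi(v_1)\ge(1-e^{-\lambda})\bar\phi(o)$, and (8) gives $\bar\phi(o)\ge\eta/f(\lambda\Delta)$. This proves the last claim. ∎

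Next fix $\Delta'\ge\Delta$. Let $Q_{vw}=1/(\Delta'm)$ if $v\sim w$ and both degrees are at most $\Delta'm$, and let $Q_{vw}=0$ otherwise. This matrix is symmetric and substochastic. With $c_0=\lambda/(2+2\lambda)$ and $\alpha=c_0/6$, put

$$\psi=(1-\alpha)\sum_{i\ge0}(\alpha Q)^i\phi .$$

Then $0\le\psi\le1$ and $\psi=(1-\alpha)\phi+\alpha Q\psi$.

**Lemma 3.** *For large $m$, every expanding $\phi$ and every $x>0$,*

$$\mathbb P\big(\psi(R)\ge x,\ n_\phi^*\le cx\big)\le Ce^{-cx}.\tag{10}$$

*Proof.* Let $X$ be the value of $\psi$ at the node infected in a given step, with $X=0$ if the call fails. Conditionally on the history and the caller, $\mathbb Ee^{-X}\le e^{-\mathbb EX/2}$.

Every node of $R\setminus\{o\}$ makes a first call, and nodes outside $R$ are always susceptible. By Lemma 1(i), the conditional means of $X$ therefore sum to at least

$$c_0\sum_{v\in R\setminus\{o\}}\sum_{w\notin R}Q_{vw}\psi(w)\ge c_0\big[(Q\psi)(R)-\psi(R)-1\big].$$

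The values of $X$ sum to at most $\psi(R)$. Since $c_0\le1/2$ and $\frac{c_0}2Q\psi\ge3(\psi-\phi)$, we obtain

$$\mathbb E\exp\big(\psi(R)-3\phi(R)\big)\le2 .$$

If $\psi(R)\ge x$, then either $\psi(R)-3\phi(R)\ge x/2$ or $n_\phi\ge x/6-1$. Markov's inequality, applied to the last display and to (9), gives (10). ∎

### B. Global spread for $1<\beta\le2$

**The limiting profile.** Let $E_{st}$, $s<t$, be independent exponential variables of mean one, and put

$$w_{st}=\frac{k_s(t)}m\Big(\frac{t-s}m\Big)^{-\beta}.$$

Regard $E_{st}/w_{st}$ as the ringing time of a clock. Linking $t$ to the first $m$ nodes whose clocks ring reproduces (1). If $\theta_t$ is the time of the $m$th ring, then $s\sim t$ exactly when $E_{st}\le\theta_tw_{st}$.

Let $\chi(x)=1-e^{-x}$, and let $K_\theta$ solve

$$K_\theta'(a)=\chi\big(\theta K_\theta(a)a^{-\beta}\big),\qquad K_\theta(0)=1.$$

The right side is bounded by $1$ and is $1$-Lipschitz in $K_\theta\ge1$. Concavity of $\chi$ gives $\log K_\theta(a)\le\int_0^a\chi(\theta u^{-\beta})\,du$. Put

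$$\Lambda(\theta,\theta')=\int_0^\infty\chi\big(\theta K_{\theta'}(a)a^{-\beta}\big)\,da,$$

and define $F$ by $\Lambda(F(\theta'),\theta')=1$. The map $F$ is continuous and decreasing. Its even and odd iterates from $0$ therefore converge to limits $0<\theta_-\le\theta_+\le F(0)$ with $F(\theta_\pm)=\theta_\mp$.

These limits coincide. Indeed, for $0<\theta\le F(0)$ we have $\log K_\theta(a)<\Lambda(F(0),0)=1$. Let $y=\partial\log K_\theta/\partial\log\theta$. Since $x\chi'(x)\le\chi(x)$, we have $(K_\theta y)'\le K_\theta'(1+y)$, and hence $y\le\log K_\theta<1$. Thus $K_\theta(a)/\theta$ is strictly decreasing in $\theta$. If $\theta_-<\theta_+$, this gives $\Lambda(\theta_-,\theta_+)<\Lambda(\theta_+,\theta_-)$, although both equal $1$.

Call the common limit $\theta_*$, and set $\kappa_*(a)=K'_{\theta_*}(|a|)$. Then $K_{\theta_*}(\infty)=2$, $\int_{\mathbb R}\kappa_*=2$, and $\kappa_*(a)\to1$ as $a\to0$.

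**Blocks and bundles.** For an integer $L$, cut the nodes into $n=\lfloor N/(Lm)\rfloor$ consecutive *blocks* of $Lm$ nodes. For $j\ge0$, group the blocks into consecutive intervals $I_{j,i}$ of $\ell_j=8^j$ blocks.

Let $M=\lceil m^{5/4}\rceil$. The level-$j$ *bundle* over $I_{j,i}$ consists of $M$ pairs of nodes $(s,t)$, with $s$ in $I_{j,i-3}$ and $t$ in $I_{j,i+3}$. We build it whenever both intervals exist, in order of increasing $j$. Scan the pairs in increasing order of $E_{st}$, and accept a pair unless one of its nodes already belongs to $\lceil\sqrt m\rceil$ accepted pairs. Stop after $M$ acceptances. Let $\Gamma$ be the list of all accepted pairs.

Up to level $j$, at most $3M\ell_j$ accepted pairs meet a level-$j$ interval. Only $o(m\ell_j)$ of its nodes are therefore barred, and at least half the pairs remain available throughout each scan.

Call a bundle *late* if its last accepted value exceeds $\frac12\theta_*(7L\ell_j)^{-2}$. Its pairs have $t-s<7L\ell_jm$, and $\beta\le2$. So every pair of a bundle that is not late is a link, provided $\theta_t\ge\theta_*/2$.

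Lack of memory has two consequences.

1. The gaps between successive accepted values, multiplied by the numbers of available pairs, are independent exponentials that are independent of $\Gamma$. Lateness requires $M$ of them to sum to more than $\theta_*m^2/196$. Given $\Gamma$, any $d$ specified bundles are therefore all late with probability at most $e^{-cm^2d}$.
2. Given $\Gamma$ and the accepted values, the other $E_{st}$ are independent. Those with $t-s\le5Lm$ keep their law. The rest are at most conditioned to exceed known numbers.

Fix a small $\zeta>0$, and take $A\ge2$ so large that

$$\int_{|a|>A}\kappa_*\le\zeta,\qquad \frac{3\cdot2^\beta A^{1-\beta}}{\beta-1}\le\frac\zeta{10}.$$

Call a block *good* if each of its nodes $v$ satisfies $\theta_v\ge\theta_*/2$, $k_v\le(2+3\zeta)m$, and

$$\#\{w\sim v:(w-v)/m\in I\}\ge m\Big(\int_I\kappa_*-\zeta\Big)\quad\text{for all intervals }I\subset[-A,A].\tag{11}$$

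Such a node has $k_v\ge(2-2\zeta)m$, and at most $5\zeta m$ neighbors farther away than $Am$.

**Lemma 4.** *For $L$ large, and then $m$ large, any $d$ specified blocks among $3,\dots,n-1$ are all bad with probability at most $e^{-cmd}$, given $\Gamma$.*

*Proof.* Condition also on the accepted values and on the growth up to an arbitrary time $t_0\ge Lm$. We first work on time windows of length $O(m)$, where each assertion fails with probability at most $e^{-cm}$.

Suppose $\theta_t\ge\theta'$ on a window. The degree of a node born in that window dominates the chain driven by the same $E_{st}$ with $\theta_t$ replaced by $\theta'$. By Azuma's and Gronwall's inequalities, this chain stays within any prescribed multiple of $m$ of $mK_{\theta'}(\text{age}/m)$.

Take $\theta>F(\theta')$. After a waiting time $A'm$, with $A'$ large, the conditional mean number of clocks ringing by time $\theta$ exceeds $(1+c)m$. A Chernoff bound gives $\theta_t\le\theta$ on the rest of the window.

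In the same way, $\theta_t\le\theta'$ leads to $\theta_t\ge\theta$ for any $\theta<F(\theta')$. Here the nodes older than $A'm$ contribute at most $CmA'^{1-\beta}+\lceil\sqrt m\rceil$ expected rings, whatever the past, by (2).

Start from $\theta_t\ge0$ and iterate finitely often. After a waiting time $O(m)$, the value $\theta_t$ lies in any prescribed neighborhood of $\theta_*$, and the degrees of newly born nodes follow $mK_{\theta_*}$ to any prescribed accuracy. Choose $L$ to exceed $A$ plus this waiting time divided by $m$.

With $a=(t-s)/m\le A$, and $\zeta'>0$ as small as we please, $s\sim t$ now holds whenever $E_{st}\le(\theta_*-\zeta')K_{\theta_*}(a)a^{-\beta}$. These are independent events, so Hoeffding's inequality and a union bound give (11).

Thus, given the growth before block $b-1$, the following holds except with probability $e^{-cm}$: all nodes $v$ of block $b$ satisfy (11) and $\theta_v\ge\theta_*/2$, and have degree at most $(2+\zeta)m$ at age $Am$. This event is decided by the end of block $b+1$. The failure bounds therefore multiply along each residue class of $b$ modulo $3$.

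It remains to control the links received after age $Am$. Count those outside $\Gamma$ that a node $s$ receives while its degree is at most $3m$. During every draw, the $2m$ youngest nodes supply a total clock rate of at least $m2^{-\beta}$. The draw therefore gives $s$ a counted link with probability at most $3\cdot2^\beta m^{-1}((t-s)/m)^{-\beta}$. These bounds sum to at most $\zeta m/10$. Hence $d'$ specified nodes receive $\zeta md'$ or more counted links in total with probability at most $e^{-\zeta md'/2}$.

A node with degree at most $(2+\zeta)m$ at age $Am$, and with fewer than $\zeta m$ counted links, has final degree at most $(2+3\zeta)m$. So among $d$ bad blocks, either $d/6$ in one residue class fail the first test, or $d/2$ contain a node with at least $\zeta m$ counted links. A union bound over at most $(Cm)^d$ choices finishes the proof. ∎

**A cut inequality.** Let $\lambda>\lambda_c$, so that $f(2\lambda)>1$. Put $g(a)=\cos(\pi a/2B)$ for $|a|<B$, and $g(a)=0$ otherwise. On $[-B,B]$ the convolution $\kappa_**g$ is positive and satisfies

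$$(\kappa_**g)(a)\ge g(a)\int_{-2B}^{2B}\kappa_*(u)\cos\frac{\pi u}{2B}\,du .$$

The integral tends to $2$ as $B\to\infty$. We can therefore fix $B$ and $\eta>0$ with $\frac12f(2\lambda)\,\kappa_**g\ge g+2\eta$ on $[-B,B]$.

Take $\Delta=\Delta'=3$, and take $\varepsilon$ from Lemma 2. Choose $\gamma\le1/2$ with $\kappa_*\ge0.99$ on $[-3\gamma,3\gamma]$. Then choose $\zeta\le\min(\varepsilon,\gamma)/10$ small, $A\ge2B$ large, and $L>2(A+B)$ large.

If block $b$ has center $v_b$, set $\phi_b(v)=g((v-v_b)/m)$. Applying (11) to the level sets of $g$ shows that $\phi_b$ is expanding when $b$ is good and $\zeta$ is small enough.

Put $\sigma_b=1$ if block $b$ contains at least $\varepsilon m/2$ nodes of $R$, and $\sigma_b=0$ otherwise. In a good block, nodes in the support of $\phi_b$ have at most $\varepsilon m/2$ neighbors outside the block. Hence none of them is saturated if $\sigma_b=0$.

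By (11), a node of a good block is linked to all but $\gamma m/4$ of the nodes within distance $3\gamma m$. Given $v,w$ in the block, take a chain of $\nu-1$ subintervals of $\lceil\gamma m\rceil$ nodes. Let the first contain $v$, let the last contain $w$, and let each be shifted by at most $\gamma m$ from the one before. Here $\nu$ depends only on $L$ and $\gamma$. At least $(\gamma m/2)^{\nu-1}$ walks from $v$ to $w$ pass through these subintervals in order, so

$$(Q^\nu)_{vw}\ge c/m.\tag{12}$$

Let $\mathcal A,\mathcal B$ be disjoint sets of good blocks, joined by $e(\mathcal A,\mathcal B)$ links, and take $\phi=\sum_{b\in\mathcal B}\phi_b$. By (12), $\psi\ge c$ on every block of $\mathcal B$. Since $\psi\ge\alpha Q\psi$, the sum of $\psi$ over a block $a\in\mathcal A$ is at least $c\,e(a,\mathcal B)/m$. Applying (12) again gives $\psi(v)\ge c\,e(a,\mathcal B)/m^2$ at every node $v$ of that block. Lemma 3 now yields, for any source,

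$$\mathbb P\big(\sigma=1\text{ on }\mathcal A,\ \sigma=0\text{ on }\mathcal B\mid G\big)\le Ce^{-c\,e(\mathcal A,\mathcal B)/m}.\tag{13}$$

**Long-range order.** Call the blocks in $[n/4,3n/4]$ *central*. There are two kinds of *defect*.

- A central block $z$ is a defect if $z$ or $z+1$ is bad, or if $\sigma_z\ne\sigma_{z+1}$.
- A bundle is a defect if it is late. It is also a defect if all its end blocks are good, and $\sigma$ takes one value on all its left end blocks and the other value on all its right end blocks.

Adjacent good blocks are joined by at least $cm^2\ge M$ links. Thus any defect not caused by a bad block or a late bundle supplies $M$ links between good blocks with different $\sigma$. Different defects supply different links. For $d$ such defects, sum (13) over the $2^d$ choices of which side has $\sigma=1$. The result is at most $C2^de^{-cdM/m}$.

There are four possible causes of a defect: $z$ is bad, $z+1$ is bad, lateness, or a change of $\sigma$. Among any $d$ defects, at least $d/4$ share a cause. Combining the bounds for each cause, we find that, given $\Gamma$ and the source,

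$$\mathbb P(d\text{ specified defects all occur})\le\delta^d,\qquad\delta=e^{-cm^{1/4}}.\tag{14}$$

Let $D_0$ be the set of defective blocks. We define $D_0\supset D_1\supset\cdots$ up to the largest level with $\ell_j\le n/32$. A block is *$j$-clear* if its distance from $D_i$ exceeds $4\ell_i$ for every $i<j$. A block $z\in D_j$ belongs to $D_{j+1}$ if at least one of the following holds:

1. Some $z'\in D_j$ has $2\ell_j<|z-z'|\le6\ell_j$.
2. The level-$j$ bundle over $z$ is a defect.
3. An end block of that bundle is not $j$-clear.

Note that the end blocks lie at distances strictly between $2\ell_j$ and $4\ell_j$ from $z$.

*Claim.* If central blocks $x<y$ are $j$-clear and $[x,y]\cap D_j=\emptyset$, then $\sigma_x=\sigma_y$.

This is immediate for $j=0$. Assume it for $j$, and let $x,y$ satisfy the hypotheses for $j+1$. If $[x,y]$ meets $D_j$, let $z$ be the leftmost common point. Then $x<z-4\ell_j$ and $y>z+4\ell_j$, and conditions 1–3 all fail at $z$. So the end blocks of the bundle over $z$ are $j$-clear. They lie outside $D_0$, and hence are good.

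By induction, the left ends all have the value $\sigma_x$. The right ends share a value, because $(z+2\ell_j,z+6\ell_j]$ misses $D_j$. The bundle is not a defect, so this value is also $\sigma_x$.

The first point of $D_j\cap[x,y]$ beyond $z+2\ell_j$, if there is one, lies beyond $z+6\ell_j$. The left ends of its bundle thus lie beyond $z+2\ell_j$, and by induction they too have the value $\sigma_x$. Repeating the step until we reach $y$ proves the claim.

We now bound the probability that $z\in D_j$. Unfolding the definition gives a *witness*, a set of defects that must all occur. The family of possible witnesses is determined by $\Gamma$. By induction, the blocks of a level-$j$ witness lie within $6\ell_j/7$ of $z$, and its bundles lie over these blocks and have levels below $j$.

In cases 1 and 3, the added witness lies within $6\ell_j/7$ of a point more than $2\ell_j$ from $z$. The two witnesses are then more than $2\ell_j/7>\ell_j/8$ apart, so they share no block and no bundle. In case 2 the added bundle is new, because its level is $j$.

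Give a witness with $d$ defects the weight $\delta^d$. Let $u_j$ be the maximum over $z$ of the total weight of level-$j$ witnesses. Then $\mathbb P(z\in D_j)\le u_j$ by (14), and

$$u_0=\delta,\qquad u_{j+1}\le u_j\Big(8\ell_ju_j+\delta+18M\sum_{i<j}\ell_iu_i\Big).$$

For large $m$ we have $9\delta+36M\delta\le1/16$, and induction gives $u_j\le\delta16^{-j}$. At the top level $n<256\ell_j$. So the claim implies, for all central $x,y$,

$$\mathbb P(\sigma_x\ne\sigma_y)\le nu_j+18\sum_{i<j}\ell_iu_i\le C\delta.\tag{15}$$

With probability at least $c$, the source lies in the support of $\phi_x$ for some central block $x$. Given such a source, Lemmas 4 and 2 give $\mathbb P(\sigma_x=1)\ge c$. By (15), $\mathbb P(\sigma_y=1)\ge c-C\delta$ for every central $y$. Summing over $y$ gives $\mathbb EN_R\ge cN$ for large $m$. This proves (a) for $1<\beta\le2$.

### C. Global spread for $0\le\beta<1$

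**Lemma 5.** *Let $v$ be a uniform node, $x=v/N$, and $I\subset(0,1]$ an interval. As $N\to\infty$ and then $m\to\infty$, both*

$$\frac{k_v}m-K(x)\qquad\text{and}\qquad\frac1m\#\{w\sim v:w/N\in I\}-\int_I\kappa(x,y)\,dy$$

*tend to zero in probability.*

*Proof.* First fix $m$. Let $V(u)$ be the expected total degree of nodes $1,\dots,s$ when node $s+u$ arrives. During each draw at least $u-m$ younger nodes are available. So (1) and Jensen's inequality give

$$V(u+1)\le V(u)+\frac{mV(u)}{V(u)+m(u-m)}.$$

For $\epsilon>0$ and $s\ge2m/\epsilon$, induction on $u\ge s$ yields

$$V(u)\le\epsilon mu+4ms\prod_{i=s}^{u-1}\Big(1+\frac1{(1+\epsilon/2)i}\Big).$$

Hence the oldest $\delta N$ nodes carry an expected fraction of the total degree that tends to zero with $\delta$.

Now let $s\ge\delta N$, and count time by single draws. Let $\pi_s$ be the conditional probability that a draw picks $s$. The current degree $k_s$, divided by the product of $1+\pi_s/k_s$ over past draws, is a martingale $Y_s$ starting at $m$.

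The total available weight in a draw is at least $cmN^{1-\beta}$. Therefore $\pi_s/k_s$ has deterministic upper bounds whose sum is at most $C=C(\delta)$. The conditional variance of an increment of $Y_s$ is at most $Y_s\pi_s/k_s$, so $\operatorname{Var}Y_s\le Cm$. Increments for different nodes have nonpositive conditional covariance. Thus averages of $Y_s$ over intervals of length proportional to $N$ tend to $m$ in probability.

Chebyshev's inequality and the bound on the oldest nodes also give $k_{\max}=o(N)$ in probability. Since $k_s(t)\le m+t-s$, each weight (1) is at most $(m+1)^\beta k_{\max}^{1-\beta}=o(N^{1-\beta})$.

Let $Z_t$ be the sum of the weights (1), and put $z_t=mt^{1-\beta}/Z_t$. Removing the nodes already drawn changes $Z_t$ by a factor $1+o(1)$. The draws from which $s$ itself is excluded change the logarithm of its product by $O((k_{\max}/N)^{1-\beta})$. Hence, uniformly for $\delta N\le s<t\le N$, in probability,

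$$k_s(t)=Y_s(t)\exp\Big(\sum_{s<u<t}z_u(u-s)^{-\beta}u^{\beta-1}+o(1)\Big).\tag{16}$$

If $z_u$ is a constant $z$, the sum is $zJ(s/t)+o(1)$.

We claim that $z_t\to z_\beta$, uniformly on $[\delta N,N]$ in probability. For $\beta=0$ this follows from $Z_t\sim2mt$. For $\beta>0$, let $z_-$ and $z_+$ be the best asymptotic lower and upper bounds that hold in this sense for every $\delta$. By (2), they lie in $[(1-\beta)/2,1-\beta]$.

Insert (16) into $Z_t$. The oldest nodes contribute arbitrarily little by the first paragraph, and so do the youngest by (2). For the others, use the averages of $Y_s$ on a finite grid of times, and the monotonicity of degrees between grid points. This gives

$$1/W(z_+)\le z_-\le z_+\le1/W(z_-).\tag{17}$$

Let $x(j)$ be the inverse function of $J$, so that $W(z)=\int_0^\infty e^{zj}x(j)\,dj$. The derivative $(\log x)'=-(1-x)^\beta$ is strictly decreasing in $j$, and $x(0)=1$. Thus $x(i+j)<x(i)x(j)$ for $i,j>0$, and

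$$W'(z)=\iint e^{z(i+j)}x(i+j)\,di\,dj<W(z)^2 .$$

So $|(1/W)'|<1$, and (17) forces $z_-=z_+=z_\beta$.

Finally let $m\to\infty$. Then $Y_s/m\to1$ in probability, and (16) gives the degree and the counts of younger neighbors. Each of the $m$ draws of $v$ lands in $NI$ with conditional probability $\int_{I\cap(0,x)}\kappa(x,y)\,dy+o(1)$. The law of large numbers gives the counts of older neighbors. ∎

Call a set of nodes determined by $G$ *negligible* if its size is $o(N)$ in probability in this double limit. The total degree is at most $2mN$ and $\int K=2$. Lemma 5 therefore implies

$$\text{every negligible set has total degree }o(mN).\tag{18}$$

Let $\lambda>\lambda_c$. The operator

$$(Tg)(x)=\frac{f(\lambda K(x))}{K(x)}\int\kappa(x,y)g(y)\,dy\tag{19}$$

is self-adjoint for the measure $K\,dx/f(\lambda K)$, with norm $\rho(\lambda)>1$. Its restriction to $[\delta,1]$ has norm above $1$ for small $\delta$. The restricted kernel is $|x-y|^{-\beta}$ times a positive continuous function. So the restriction is compact and has a positive continuous leading eigenfunction $g\le1$. Fix $\eta>0$ with $Tg\ge g+2\eta$ on $[\delta,1]$, where we set $g=0$ below $\delta$.

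Take $\Delta=K(\delta)+1$, and take $\varepsilon$ from Lemma 2. Choose $\delta'<\delta$ so that $\int_0^{\delta'}\kappa(x,y)\,dy\le\varepsilon/4$ for all $x\ge\delta$. Put $\Delta'=K(\delta')+1$, and let $U_0$ be the set of nodes $v\ge\delta'N$ with $k_v\le\Delta'm$. Let $\zeta>0$ be small.

**Small sets are sparse.** Fix $S\subset[\delta'N,N]$ with $|S|=i$. Each of the $mi$ draws made by its nodes hits a node of $S$ of current degree at most $\Delta'm$ with conditional probability at most $C(i/N)^{1-\beta}$. The probability that some subset of $U_0$ of size $i$ spans more than $\zeta mi$ links is therefore at most

$$\binom Ni2^{mi}\big[C(i/N)^{1-\beta}\big]^{\zeta mi}.$$

For large $m$, and a small $\xi>0$ independent of $m$, the sum over $1\le i\le\xi N$ tends to zero as $N\to\infty$. We may thus assume that every $S\subset U_0$ with $|S|\le\xi N$ spans at most $\zeta m|S|$ links.

**A well-behaved core.** Discard each $v\in U_0$ for which one of the following differs by more than $\zeta m$ from its limiting value in Lemma 5: its degree, its number of neighbors in $U_0$, or the sum of $g(w/N)$ over those neighbors. By Lemma 5 and (18), these nodes form a negligible set.

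Then repeatedly discard any node of $U_0$ with more than $2\zeta m$ discarded neighbors. This stops before the discarded set doubles, because the doubled set would violate sparsity. Call the remaining set $U$, and put $\phi(v)=g(v/N)\mathbf 1_U(v)$.

For $v\in U$ we have

$$\sum_{w\sim v}\phi(w)\ge m\Big(\int\kappa(v/N,y)g(y)\,dy-3\zeta\Big).$$

For small $\zeta$, it follows that $\phi$ is expanding and that $\psi\ge c_1$ on $U$, with $c_1>0$ independent of $\zeta$. Moreover, each node in the support of $\phi$ has at most $(\varepsilon/4+4\zeta)m\le\varepsilon m/2$ neighbors outside $U$.

A saturated node in the support thus has at least $\varepsilon m/2$ neighbors in $R\cap U$. If $|R\cap U|=i\le\xi N$, sparsity gives $n_\phi^*\le4\zeta i/\varepsilon$, while $\psi(R)\ge c_1i$. For small $\zeta$, Lemma 3 gives

$$\mathbb P(|R\cap U|=i\mid G,o)\le Ce^{-ci}\qquad(i\le\xi N).$$

The source lies in the support of $\phi$ with probability at least $c$. In that case Lemma 2 gives $|R\cap U|\ge\varepsilon m/2$ with probability at least $c$. Hence

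$$\mathbb P(N_R>\xi N)\ge c-\sum_{i\ge\varepsilon m/2}Ce^{-ci}.$$

The sum is small for large $m$, which completes the proof of (a).

### D. Local spread

**Proof of (b).** Passing to a subsequence and renaming $\lambda$, assume $pm\to\lambda<\lambda_c$. If $\lambda=0$, the source is isolated with probability tending to one, so let $\lambda>0$. For $\beta>1$, Lemma 4 with arbitrarily small $\zeta$ shows that $k_v=(2+o(1))m$ outside a negligible set. Thus (18) holds in that case too.

Let $X$ be negligible and $\epsilon>0$. By (18), the nodes with more than $\epsilon m$ neighbors in $X$ form a negligible set. Any other node has an open link into $X$ with probability at most $\epsilon pm$. By induction on the depth, a breadth-first search of the open links from $o$, to any fixed depth, has tight size and avoids any given negligible set with probability tending to one. It also finds no cycle, since any given link is open with probability $p\to0$.

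The neighborhood of $o$ therefore converges to a Poisson branching tree. For $\beta>1$ the mean number of children is $2\lambda$. For $\beta<1$ a node of type $x$ has children with intensity $\lambda\kappa(x,y)\,dy$.

On this tree the informed nodes other than the root form branching processes. For $\beta>1$ their mean offspring number is $f(2\lambda)<1$. For $\beta<1$ their mean operator is (19). In the latter case, take $\lambda<\lambda'<\lambda_c$. The properties of $f$ give $\sup_{K\ge1}f(\lambda K)/f(\lambda'K)<1$, and $\rho(\lambda')\le1$, so $\rho(\lambda)<1$. The constant function $1$ is square integrable for the measure $K\,dx/f(\lambda K)$. Hence $\sum_iT^i1$ is finite almost everywhere.

In both cases the limiting outbreak is almost surely finite. The law of $\min(N_R,x+1)$ depends only on a neighborhood of $o$ of bounded depth, so (b) follows. ∎

**Proof of (c).** Here constants may depend on $m$. In every draw one of the $m$ youngest nodes is available. Node $t$ therefore picks $s$ with conditional probability at most $m^\beta k_s(t)(t-s)^{-\beta}$. Iterating this bound gives

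$$\mathbb Ek_s\le C,\qquad\mathbb P(s\sim t)\le C(t-s)^{-\beta}.$$

Fix an integer $y$. Call $x$ a *gate* if all nodes in $(x-y,x+y]$ have degree at most $y^2$, and no link longer than $y$ joins a node $\le x$ to a node $>x$. Then $x$ fails to be a gate with probability at most $C(y^{-1}+y^{2-\beta})$.

Whatever the past, the first call of a node $v\ne o$ returns to its informer with probability $1/d_v\ge1/k_v$. Given $G$ and the open links, we can therefore construct the dynamics with independent marks of probability $1/k_v$, such that a marked node infects nobody. If $x\ge o$ is a gate and all nodes of $(x,x+y]$ are marked, no node beyond $x+y$ is informed. This marking has probability at least $y^{-2y}$.

Apply this at $x=o,o+y,\dots,o+(j-1)y$. The sets to be marked are disjoint, and Markov's inequality bounds the probability that half of these points fail to be gates. The same argument applies on the left of $o$. Hence, uniformly in $N$,

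$$\mathbb P(N_R>2jy+1)\le C(y^{-1}+y^{2-\beta})+2(1-y^{-2y})^{j/2}.$$

Let $j\to\infty$ and then $y\to\infty$. ∎

### E. Interpretation

The three parts of the boundary have different origins. For $\beta<1$ the network has hubs, but a hub with $d$ open links repeats a call after about $\sqrt d$ attempts. This makes the integral (6) converge, although percolation on the BA network has threshold zero [14]. For $1<\beta\le2$ nearly all degrees are close to $2m$. The threshold is then set by the Poisson tree alone, and long links serve only to cross the rare regions where the spread stalls. The number of links passing over a given point behaves like $\sum_a a^{1-\beta}$. This sum diverges at $\beta=2$ and converges for every larger $\beta$, which causes the jump.

The theorem has limits. It does not cover the single value $\beta=1$ or the case $\lambda=\lambda_c$. The constant $m_*$ is not explicit, so part (a) need not apply to the values $m\le5$ simulated in [4]. Part (b) shows that $r$ vanishes as $m\to\infty$, and does not show that it is exactly zero at fixed $m$. Part (c) holds for all $m$.

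To summarize, the phase boundary for large $m$ is $p\sim\lambda_c(\beta)/m$, with $\lambda_c$ given by (4) and (5). The estimate $\beta_c\approx2$ of [4] is exact for every sufficiently large $m$. For such $m$, keeping a fraction $1.26/m$ of the links permits a global spread at $\beta=2$, while keeping all of them does not at any $\beta>2$.
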